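\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Discriminant and moduli of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeroes of holomorphic 1-differentials form a branched cover of the projectivized Hodge bundle over the moduli space of stable curves, away from a subset of codimension two. The class of the discriminant of this cover is read off from one exact sequence, and its divisor is found by counting distinct zeroes. Together with Mumford's relation $\lambda_2=13\lambda-\delta$, this gives a short proof of the Korotkin--Zograf formula for the Hodge class, with all boundary terms. The same argument applies to differentials of higher order.
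\end{abstract}

\maketitle

\section{Introduction}

The moduli space of holomorphic 1-differentials on curves of genus $g\geq2$ is stratified by the multiplicities of zeroes, and the strata are of interest both in algebraic geometry and in the dynamics of the $SL(2,\R)$ action. Korotkin and Zograf \cite[Theorem 2]{KZ} found the linear relation, on the projectivized Hodge bundle over $\Mb_g$, between the class of the stratum of codimension one, the Hodge class, the tautological class and the boundary classes. They applied it to sums of Lyapunov exponents. Their proof uses the explicit formula for the Bergman tau function from \cite{KK}, its modular properties, and its asymptotics under three kinds of degeneration.

There are also algebraic proofs, in which the analysis is replaced by Mumford's Riemann--Roch computation on $\Mb_g$ \cite{M}. Chen \cite{C} uses the structure of the Picard group, test curves, and intersection numbers on families blown up at the separating nodes. The shortest proof we know is due to Zvonkine and is presented in \cite[Section 1.6]{Sa}; see \cite[Section 4]{KSZ} for its version for $n$-differentials. It considers the locus of codimension two in the universal curve where a differential vanishes together with its derivative. One finds the three components of this locus, shows that each has multiplicity one, and pushes them forward. In \cite{Sa} the multiplicities are supplied by a general study of the strata and their boundaries. Over the moduli space of smooth curves there is a topological proof by Hamenst\"adt \cite{H}, who also shows that the zeroes form a smooth branched cover along the stratum of codimension one.

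Here we start from the same divisor of zeroes as Zvonkine and Hamenst\"adt, but work on the base, with the discriminant of its algebra of functions. Serre duality expresses the determinant of this algebra through the bundles of abelian and quadratic differentials. The divisor of zeroes is smooth, even at a separating node, so the order of the discriminant along any divisor is just $2g-2$ minus the number of distinct zeroes. This one rule gives the multiplicities in the interior and on every boundary component. We need no cycles of codimension two, no test curves, no asymptotics and no generators of the Picard group. As in the other algebraic proofs, we use Mumford's relation, which enters in the last step. The general properties of discriminants that we use are classical (cf.\ \cite[Chapter III]{Se}, \cite{CE}); our contribution is their application to this formula.

The paper is arranged as follows. In Section 2 we fix notation and count the zeroes of a differential in codimension one. In Section 3 we introduce the discriminant and find the line bundle of which it is a section. In Section 4 we compute its divisor and obtain the Korotkin--Zograf formula (Theorem \ref{main}). Section 5, which is not needed for that proof, treats $n$-differentials (Theorem \ref{higher}).

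\section{Spaces of stable 1-differentials}

We work over the complex numbers and regard moduli spaces as stacks, so local statements refer to \'etale charts. Let $\Mb_g$, $g\geq 2$, be the moduli space of stable curves. Both $\Mb_g$ and its universal curve are smooth \cite{ACG}. Denote the boundary divisors by $\Delta_0,\dots,\Delta_{[g/2]}$, and put $\delta_j=c_1(\OO(\Delta_j))$ and $\delta=\sum_{j\geq0}\delta_j$.

Write $K_C$ for the dualizing line bundle of a stable curve $C$. Let $\E_n\to\Mb_g$ be the vector bundle with fiber $H^0(C,K_C^n)$, and put $\lambda_n=c_1(\E_n)$. Thus $\E_1$ is the Hodge bundle, $\lambda=\lambda_1$ is the Hodge class, and $\E_n$ has rank $(2n-1)(g-1)$ for $n\geq2$. Mumford's relation \cite[Theorem 5.10]{M} states that in $\Pic(\Mb_g)$
\begin{equation}\label{mum}
\lambda_n=\lambda+\binom n2(12\lambda-\delta);\qquad\text{in particular,}\quad\lambda_2=13\lambda-\delta.
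\end{equation}

Let $\Hb_g=\PP(\E_1)$ be the space of lines in the Hodge bundle. It is smooth of dimension $4g-4$, and its points are pairs $(C,\omega)$, where $\omega\neq0$ is a section of $K_C$ taken up to a factor. Let $L$ be the tautological line bundle, whose fiber is spanned by $\omega$, and put $\psi=c_1(L)$. We keep the same notation for bundles and classes pulled back from $\Mb_g$. In particular, $\delta_j$ is the class of the reduced divisor $D_j\subset\Hb_g$ lying over $\Delta_j$.\footnote{In \cite{KZ} the same class $\delta_1$ is written as $\frac12[D_1]$: the pullback of the corresponding divisor on the coarse moduli space is twice our $D_1$.}

The differentials on smooth curves with exactly $r$ distinct zeroes form a locus of pure dimension $2g+r-2$ in $\Hb_g$ (see, e.g., \cite{KoZo}). For $r=2g-3$ its closure is the divisor $D_{\deg}$ of \emph{degenerate differentials}. We give it the reduced structure and denote its class by $\delta_{\deg}$. The loci with $r<2g-3$ have codimension at least two.

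Let $U\subset\Hb_g$ be the open set of pairs $(C,\omega)$ of the following three kinds:
\begin{itemize}
\item[(a)] $C$ is smooth;
\item[(b)] $C$ is irreducible with one node, and $\omega$ has non-zero residues there;
\item[(c)] $C$ consists of two smooth curves $C_1,C_2$ meeting at one node, and the holomorphic differentials $\omega_i=\omega|_{C_i}$ on these curves are both non-zero at that point.
\end{itemize}
If $C$ has at most one node, every component of its normalization has positive genus, so its holomorphic differentials have no common zero. These differentials are sections of $K_C$. Therefore
\begin{equation}\label{bp}
\text{no smooth point of $C$ is a base point of $K_C$.}
\end{equation}
On a reducible curve with one node, a general $\omega$ satisfies (c) for the same reason. On an irreducible one, a general $\omega$ satisfies (b), by the existence of differentials of the third kind. Hence $\Hb_g-U$ has codimension at least two, and $\Pic(\Hb_g)=\Pic(U)$.

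By a \emph{zero} of $\omega$ we mean a point of $C$ at which $\omega$ vanishes as a section of $K_C$. On a branch of a node with local coordinate $\zeta$, the bundle $K_C$ is generated by $d\zeta/\zeta$. So in case (b) the node is not a zero. In case (c) it is a zero, since
\begin{equation}\label{node}
\omega_1=\bigl(a\zeta+O(\zeta^2)\bigr)\,\frac{d\zeta}{\zeta},\qquad a\neq0.
\end{equation}
For an irreducible divisor $D\subset\Hb_g$, let $r(D)$ be the number of distinct zeroes of $\omega$ at a general point of $D$.

\begin{lemma}\label{count}
We have $r(D)=2g-3$ if $D$ is a component of $D_{\deg}\cup D_1\cup\dots\cup D_{[g/2]}$, and $r(D)=2g-2$ otherwise.
\end{lemma}

\begin{proof}
If the general curve in $D$ is smooth, this follows from the dimensions recalled above. If $C$ has one node, then by \eqref{bp} and Bertini's theorem a general $\omega$ has only simple zeroes at smooth points of $C$. On $D_0$ this gives $2g-2$ zeroes. On $D_j$ with $j\geq1$ there are $2j-2$ zeroes of $\omega_1$, $2(g-j)-2$ zeroes of $\omega_2$, and the node, which makes $2g-3$.
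\end{proof}

\section{Discriminant}

Let $f:X\to U$ be the pullback of the universal curve, and let $K$ be its relative dualizing bundle. The space $X$ is smooth, being open in a projective bundle over the universal curve. Evaluation of differentials gives a section $s$ of $K\otimes f^*L^{-1}$. Denote its zero scheme by
$$Z=\{(C,\omega,x)\,:\,\omega(x)=0\}\subset X.$$
By the definition of $U$, the section $s$ does not vanish identically on any component of a fiber of $f$. So $Z$ is a relative effective Cartier divisor, and the projection $p:Z\to U$ is finite and flat of degree $N=2g-2$.

\begin{lemma}\label{smooth}
The divisor $Z$ is smooth.
\end{lemma}

\begin{proof}
We check that $ds\neq0$ at each point $(C,\omega,x)\in Z$. If $x$ is a smooth point of $C$, use \eqref{bp} to choose $\eta\in H^0(C,K_C)$ with $\eta(x)\neq0$. Along the path $t\mapsto(C,\omega+t\eta,x)$ we have $s=t\,\eta(x)$. If $x$ is a node, we are in case (c), and by \eqref{node} the derivative of $s$ along $C_1$ is non-zero.
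\end{proof}

The sheaf of algebras $\A=p_*\OO_Z$ is locally free of rank $N$. Its \emph{discriminant} is given in a local basis $e_1,\dots,e_N$ by
$$\Disc=\det\bigl(\Tr(e_ie_k)\bigr)_{i,k=1}^N\cdot(e_1\wedge\dots\wedge e_N)^{-2}.$$
This expression does not depend on the basis, so it defines a section of the line bundle $(\det\A)^{-2}$ on $U$.

\begin{lemma}\label{class}
The class of $(\det\A)^{-2}$ in $\Pic(U)$ is $2\lambda_2-2\lambda-(6g-6)\psi$.
\end{lemma}

\begin{proof}
Apply $f_*$ to the exact sequence
$$0\longrightarrow K^{-1}\otimes f^*L\stackrel{s}{\longrightarrow}\OO_X\longrightarrow\OO_Z\longrightarrow0.$$
We have $f_*K^{-1}=0$, $f_*\OO_X=\OO_U$ and $R^1f_*\OO_Z=0$. Serre duality gives $R^1f_*K^{-1}=\E_2^\vee$ and $R^1f_*\OO_X=\E_1^\vee$. The long exact sequence is therefore
\begin{equation}\label{seq}
0\longrightarrow\OO_U\longrightarrow\A\longrightarrow\E_2^\vee\otimes L\longrightarrow\E_1^\vee\longrightarrow0.
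\end{equation}
Since $\E_2$ has rank $3g-3$, we get $c_1(\A)=-\lambda_2+(3g-3)\psi+\lambda$.
\end{proof}

\section{Divisor of the discriminant}

The next lemma is the tame case of Dedekind's discriminant theorem. Its proof uses only that $p$ is a finite flat map of degree $N$ between smooth spaces.

\begin{lemma}\label{order}
The order of $\Disc$ along an irreducible divisor $D\subset U$ is $N-r(D)$.
\end{lemma}

\begin{proof}
Let $R\subset Z$ be the reduced preimage of $D$. It is a divisor, finite over $D$. Take a general point $u\in D$. Then $D$ is smooth at $u$, and by generic smoothness $R\to D$ is a local analytic isomorphism at each of the $r(D)$ points $z_i$ over $u$. Choose coordinates $(t,y)$ at $u$ with $D=\{t=0\}$. Since $Z$ is smooth by Lemma \ref{smooth}, a local equation $w$ of $R$ and the functions $y$ are coordinates on $Z$ at $z_i$. The function $t$ vanishes exactly on $R$, so it equals $w^{m_i}$ times a unit for some $m_i\geq1$. After multiplying $w$ by a root of this unit, we have $t=w^{m_i}$.

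Thus, analytically near $u$, the algebra $\A$ is the product of the algebras $\OO_U[w]/(w^{m_i}-t)$, and $\sum m_i=N$. The discriminant of $w^m-t$ is $\pm m^mt^{m-1}$. Hence the order of $\Disc$ is $\sum(m_i-1)=N-r(D)$.
\end{proof}

The formula now follows by comparing the divisor of $\Disc$ with its class.

\begin{theorem}[Korotkin--Zograf]\label{main}
For every $g\geq2$, the Hodge class in $\Pic(\Hb_g)\otimes\Q$ is given by
\begin{equation}\label{formula}
\lambda=\frac{g-1}{4}\,\psi+\frac1{24}\,\delta_{\deg}+\frac1{12}\,\delta_0+\frac18\sum_{j=1}^{[g/2]}\delta_j .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{count} and \ref{order}, the divisor of $\Disc$ on $U$ is $D_{\deg}+D_1+\dots+D_{[g/2]}$. So Lemma \ref{class} gives
$$2\lambda_2-2\lambda-(6g-6)\psi=\delta_{\deg}+\sum_{j=1}^{[g/2]}\delta_j$$
in $\Pic(U)=\Pic(\Hb_g)$. Substituting $\lambda_2=13\lambda-\delta$, we obtain
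$$24\lambda-(6g-6)\psi=\delta_{\deg}+2\delta_0+3\sum_{j=1}^{[g/2]}\delta_j ,$$
and it remains to divide by $24$.
\end{proof}

\begin{remark}
The coefficients $1$, $2$ and $3$ in the last relation are obtained in \cite{KZ} from three separate asymptotic formulae for the tau function. Here every node contributes $2$ through Mumford's relation, and every collision of two zeroes contributes $1$. At a separating node both occur.
\end{remark}

\begin{remark}
The signs can be checked on a general pencil of plane quartics, with the canonical divisors cut out by a fixed general line. On this pencil $\E_1=\OO(1)^{\oplus3}$ and $L=\OO(1)$, and the classes $\lambda,\psi,\delta_0,\delta_1$ have degrees $3,1,27,0$. By \eqref{formula} the degree of $\delta_{\deg}$ is $72-12-54=6$, which is the degree of the discriminant of a binary quartic.
\end{remark}

\section{Differentials of higher order}

Let $n\geq2$ and $N=n(2g-2)$. Define $L$ and $\psi$ on $\PP(\E_n)$ as before. For an irreducible divisor $D\subset\PP(\E_n)$, let $r(D)$ be the number of distinct zeroes of the section of $K_C^n$ at a general point of $D$. The argument above yields the formula of Korotkin, Sauvaget and Zograf \cite[Theorem 1.12]{KSZ} for the divisor of degenerate $n$-differentials, in the following form.

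\begin{theorem}\label{higher}
In $\Pic(\PP(\E_n))$ we have
$$\sum_D\bigl(N-r(D)\bigr)[D]=n(n+1)(12\lambda-\delta)-2(2n+1)(g-1)\psi,$$
where the sum is over all irreducible divisors. The boundary divisors do not contribute to the sum.
\end{theorem}

\begin{proof}
If $C$ has at most one node, $K_C^n$ has no base points. Indeed, powers of sections of $K_C$ suffice except at a separating node. There we use that $K_C^n$ has degree $n(2j-1)\geq2j$ on a component of genus $j$, so each component has a section that is non-zero at the node, and these sections can be scaled to match.

Let $U$ consist of the pairs $(C,\omega)$ such that $C$ is smooth, or has one node which is not a zero of $\omega$. Its complement has codimension at least two, and Bertini's theorem gives $r(D)=N$ for the boundary divisors. The proofs of Lemmas \ref{smooth} and \ref{order} apply with $K^n$ in place of $K$, so the left-hand side is the class of $(\det\A)^{-2}$. In \eqref{seq} the bundle $\E_2$ is replaced by $\E_{n+1}$, and this class equals $2\lambda_{n+1}-2\lambda-2(2n+1)(g-1)\psi$. Now apply \eqref{mum}.
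\end{proof}

For $g=n=2$ the squares of 1-differentials form a divisor with $N-r(D)=4-2=2$. This accounts for the exceptional weight $2$ with which that component enters the divisor of degenerate differentials in \cite{KSZ}.

\end{document}
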